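\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Ex}{Example}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\chf}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\m}{\mathsf{m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\title[It\^o formula for free L\'evy integrals]{It\^o formula for free L\'evy integrals and functions with Lipschitz derivative}
\author{Claude}
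\date{Autonomous unpublished manuscript}
\subjclass{Primary 46L54; Secondary 47A55, 60H05, 81S25}

\begin{document}

\begin{abstract}
We prove the functional It\^o formula for self-adjoint stochastic integrals with respect to free L\'evy processes of finite variance, and for all functions with a bounded Lipschitz derivative. For bounded integrals every $C^2$ function is allowed, which is new even for the free Brownian motion. We also obtain a sharp operator norm bound with no condition on the signs of the free cumulants, and a version of the formula for processes with no moments.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the change of variables in stochastic integrals against processes with free increments. For the free Brownian motion, Biane and Speicher \cite{BS98} proved the It\^o formula for polynomials and for Fourier transforms of measures with two moments. Anshelevich \cite{Ans02} proved it for bounded free L\'evy processes $X$, as an expansion in the diagonal measures $d\Delta_k = (dX)^k$ of \cite{Ans00}. His main theorem is for polynomials and simple integrands. When all the free cumulants of $X$ are non-negative, he extends it to bounded integrands and to power series with a large radius of convergence. The expansion involves derivatives of all orders and moments of all orders.

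Later extensions of the formula deal with continuous processes. Nikitopoulos \cite{Nik22} proved it for free Brownian integrals and the class $NC^2(\mf{R})$ of noncommutative $C^2$ functions, which is strictly smaller than $C^2(\mf{R})$ \cite{Nik23}. For a general $C^2$ function he obtained the formula after taking the trace. Jekel, Kemp and Nikitopoulos \cite{JKN23} extended the $NC^2$ formula to decomposable processes which are continuous in the operator norm, and need not have free increments. Their sequel \cite{JKN26} develops integration and differential equations in $L^p$. For processes with jumps, generators were computed in \cite{Ans13}, and the diagonal measures of unbounded processes were studied in \cite{AW20}. We do not know of an It\^o formula in that case which goes beyond analytic functions.

Here we prove the formula for every function $f$ whose derivative is bounded and Lipschitz (Theorem~\ref{thm:Ito}). The driving process may have jumps and be unbounded, and the integrand may be unbounded and depend on the jump size. The idea is to regard the value of a biprocess $U$ as a Hilbert--Schmidt operator on $L^2(\A,\phi)$. For $dM = U \sharp dX$, the whole expansion of \cite{Ans02} then sums to the single perturbation
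\[
f(M + xU) - f(M),
\]
where $x$ is the size of the jump. The price for the low regularity is that the correction term takes values in $L^p$, $1<p<\infty$, rather than in the algebra. Among formulas whose correction term is bounded by the square of the integrand, the condition on $f''$ cannot be weakened (Remark~\ref{rem:opt}). We also find the best bound for the operator norm of a self-adjoint integral in terms of the pointwise norm of its integrand (Theorem~\ref{thm:li}). It follows that for bounded integrals the formula holds for all $f \in C^2(\mf{R})$, whatever the signs of the cumulants. Finally, for functions which are $C^2$ also at infinity, and large jumps of finite rank, we remove all moment assumptions (Theorem~\ref{thm:heavy}).

Several ingredients are borrowed. The multiplication rule for differentials goes back to \cite{KS92,BS98,Ans00}, and the comparison of moments to \cite{BS98,Ans02}. Multiple operator integrals were brought into the subject in \cite{Nik22}, and $L^p$ Lipschitz estimates are used in \cite{JKN26}. Rank one perturbations appear in the matrix models of \cite{BG05,CD05} and in the transition operators of \cite{Ans13}. The one deep result we use is the estimate of Potapov, Skripka and Sukochev \cite{PSS13}.

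Section~\ref{sec:prel} describes the driving noise. Section~\ref{sec:int} constructs the integrals and the terms of the formula, and Section~\ref{sec:ito} proves the main theorem. Bounded integrals are treated in Section~\ref{sec:linf}, and processes without moments in Section~\ref{sec:heavy}.

\section{Preliminaries}
\label{sec:prel}

\subsection{Probability space}
Let $\A$ be a von Neumann algebra with a faithful normal trace state $\phi$. Fix $T<\infty$ and an increasing family of von Neumann subalgebras $\A_t$, $0 \le t \le T$, with conditional expectations $\mf{E}_t$. Write $L^p = L^p(\A,\phi)$ and $\mc{H} = L^2$. Vector-valued functions are assumed strongly measurable, and their integrals are Bochner integrals.

We use the following standard facts about operators affiliated with $\A$; see \cite{FK86}. They form a $^\ast$-algebra which is complete for convergence in measure. A self-adjoint $M$ acts on $\mc{H}$ by left and right multiplication, $M_\ell$ and $M_r$, and we usually write $M$ for $M_\ell$. If $M_n \to M$ in measure, then $f(M_n) \to f(M)$ in measure for continuous $f$, and both multiplications converge in the strong resolvent sense. Denote by $\rk(a)$ the trace of the support projection of $a$. It is subadditive, satisfies $\rk(bac) \le \rk(a)$, and is lower semicontinuous for convergence in measure. A sequence with $\rk(a_n - a_k) \to 0$ converges in measure.

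\subsection{Free L\'evy noise}
For free cumulants, denoted $R_n$, see \cite{NS06}. Let $(\Theta,\sigma)$ be a $\sigma$-finite measure space, and let $\xi : \Theta \to \mf{R}$ be a measurable function, the jump size. Let $\mc{D}$ be the algebra of bounded real measurable functions which vanish outside a set of finite measure on which $\xi$ is bounded.

\begin{Defn}
A \emph{free L\'evy noise} is a family of self-adjoint $Y(I,h) \in \A$, linear in $h \in \mc{D}$ and additive in the interval $I = [s,t)$, such that
\begin{enumerate}
\item the family $\{Y(I,h) : h \in \mc{D}\}$ lies in $\A_t$ and is free from $\A_s$;
\item $\phi[Y(I,h)] = 0$, and for $n \ge 2$
\begin{equation}
\label{cum}
R_n(Y(I,h_1), \ldots, Y(I,h_n)) = \abs{I} \int \xi^{n-2} h_1 \cdots h_n \, d\sigma .
\end{equation}
\end{enumerate}
\end{Defn}

Such a noise exists for all $(\Theta,\sigma,\xi)$. Indeed, the operators $\ell(\chf_I h) + \ell(\chf_I h)^\ast + \Lambda(\chf_I \xi h)$ on the full Fock space of $L^2([0,T] \times \Theta)$, where $\ell$ and $\Lambda$ are the creation and gauge operators, have these cumulants in the vacuum state \cite{GSS92}, \cite[Lecture 13]{NS06}. The cumulants are cyclically invariant, so this state is a trace. Since $\phi$ is faithful, the Fock model also shows that for any noise
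\begin{equation}
\label{fock}
\norm{Y(I,h)} \le 2 \abs{I}^{1/2} \norm{h}_2 + \norm{\xi h}_\infty .
\end{equation}
If $\Theta$ consists of $n$ unit atoms and $\xi = 0$, then $Y$ is the $n$-dimensional free Brownian motion. The setting of \cite{Ans02} is included as well.

\begin{Lemma}
\label{lem:X}
Let $X$ be a bounded adapted free stochastic measure with free cumulants $r_k$ and diagonal measures $\Delta_k$. Let $\sigma$ be the compactly supported measure with $r_{k+2} = \int x^k d\sigma$, let $\Theta$ be its support, and let $\xi(x) = x$. Then there is a free L\'evy noise with $Y(I,x^{k-1}) = \Delta_k(I) - r_k \abs{I}$.
\end{Lemma}
\begin{proof}
Let $X_1, \ldots, X_N$ be the increments of $X$ over $N$ equal parts of $I = [s,t)$. By \cite[Section 2]{Ans02}, $\Delta_k(I)$ is the norm limit of $\sum_j X_j^k$ and is additive in $I$. The algebra $\A_s$ and the $X_j$ are free, so the $\Delta_k(I)$ are jointly free from $\A_s$. Since $\phi[X_1^k] = r_k \abs{I}/N + O(N^{-2})$,
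\[
R_n(\Delta_{k_1}(I), \ldots, \Delta_{k_n}(I)) = \lim_{N \to \infty} N R_n(X_1^{k_1}, \ldots, X_1^{k_n}) = \abs{I} \, r_{k_1 + \cdots + k_n} .
\]
This gives \eqref{cum}, and hence \eqref{fock}, for polynomials. Any $h \in \mc{D}$ is a limit in $L^2(\sigma)$ of polynomials $q_n$ which are uniformly bounded on $\Theta$. Then $Y(I,q_n)$ is bounded in norm and Cauchy in $L^2$, and its limit $Y(I,h)$ has the required properties.
\end{proof}

For the rest of the paper, a noise $Y$ is fixed.

\section{Stochastic integrals}
\label{sec:int}

\subsection{Tensors as operators}
Identify $a \otimes b \in \A \otimes \A$ with the operator $\eta \mapsto a \, \phi[b \eta]$ on $\mc{H}$. Then
\[
c (a \otimes b) d = ca \otimes bd, \qquad (a \otimes b)(c \otimes d) = \phi[bc] \, a \otimes d, \qquad (a \otimes b)^\ast = b^\ast \otimes a^\ast .
\]
Thus the operator product is the contraction $\otimes_2$ of \cite{Ans02}. The tensor $P = 1 \otimes 1$ is a rank one projection, and $L^2 \otimes L^2$ is the Hilbert--Schmidt class $\Sch_2$. The multiplication $\m(a \otimes b) = ab$ satisfies $\phi[\m(U) c] = \Tr(Uc)$ for $c \in \A$. So it extends to a contractive $\A$-bimodule map from the trace class $\Sch_1$ to $L^1$.

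Let $\mc{N} = \A \,\bar\otimes\, B(\mf{C} \oplus \mc{H})$, with the trace $\phi \otimes \Tr$, and let $e$ be the projection onto $\mf{C}$. Regard the functional $\omega_b(\eta) = \phi[b\eta]$ as an operator on $\mf{C} \oplus \mc{H}$ which maps $\mc{H}$ to $\mf{C}$ and vanishes on $\mf{C}$. The map $a \otimes b \mapsto a \otimes \omega_b$ extends to a unitary $U \mapsto \widehat U$ from $\Sch_2$ onto $(1 \otimes e) L^2(\mc{N}) (1 \otimes e^\perp)$. For $c \in \A$ and $S \in B(\mc{H})$,
\begin{equation}
\label{hat}
\widehat{cUS} = (c \otimes e) \, \widehat U \, (1 \otimes S), \qquad \widehat U \widehat V^\ast = \m(UV^\ast) \otimes e .
\end{equation}
For $2 \le q < \infty$, let $\mc{R}_q$ be the space of $U \in \Sch_2$ for which
\[
\norm{U}_{(q)} = \Vert \widehat U \Vert_{L^q(\mc{N})} = \norm{\m(UU^\ast)}_{q/2}^{1/2}
\]
is finite. These norms increase with $q$, and $\mc{R}_2 = \Sch_2$. Being a corner of $L^q(\mc{N})$, $\mc{R}_q$ is a Banach space in which $\A \otimes \A$ is dense. Let $\mc{R}_q(s)$ be the closure in $\mc{R}_q$ of the self-adjoint elements of $\A_s \otimes \A_s$.

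\subsection{Biprocesses}
Let $\mc{B}_q$ be the real Banach space of those $U \in L^2([0,T] \times \Theta; \mc{R}_q)$ for which $U(s,\theta) \in \mc{R}_q(s)$ almost everywhere. A biprocess is \emph{simple} if it is a finite sum of terms $\chf_{[s,t)} h W$, with $h \in \mc{D}$ and $W \in \A_s \otimes \A_s$ self-adjoint. For a simple biprocess, the integral is defined by linearity from
\[
\int \chf_I h \, (a \otimes b) \sharp dY = a \, Y(I,h) \, b .
\]

\begin{Prop}
\label{prop:iso}
Simple biprocesses are dense in $\mc{B}_q$. The integral extends to an isometry from $\mc{B}_2$ into the self-adjoint part of $L^2$.
\end{Prop}
\begin{proof}
Divide $[0,T)$ into $n$ equal intervals $[t_j,t_{j+1})$. On each of them let $\mathsf{A}_n U$ be the time average of $U$ over the preceding interval, and let it be $0$ on the first. The maps $\mathsf{A}_n$ are contractions which converge strongly to the identity. On $[t_j,t_{j+1})$, $\mathsf{A}_n U$ is a fixed element of $L^2(\Theta; \mc{R}_q(t_j))$, and finite sums of terms $hW$ are dense in that space.

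Integrals over disjoint time intervals are orthogonal, because $\mf{E}_s[Y(I,h)] = 0$ for $I = [s,t)$. For $a,b,c,d \in \A_s$, freeness gives
\[
\phi[(c \, Y(I,g) \, d)^\ast \, a \, Y(I,h) \, b] = \abs{I} \, \phi[c^\ast a] \, \phi[b d^\ast] \int hg \, d\sigma ,
\]
and the isometry follows.
\end{proof}

\begin{Defn}
Let $1<p<\infty$. An \emph{$L^p$-It\^o process} is a process
\begin{equation}
\label{M}
M(t) = M(0) + \int_0^t K(s) \, ds + \int_0^t U \sharp dY ,
\end{equation}
where $M(0) \in L^1(\A_0)$ and $K(s) \in L^p(\A_s)$ are self-adjoint, $K \in L^1([0,T];L^p)$, and $U \in \mc{B}_{2p}$. It is \emph{simple} if $M(0) \in \A_0$, $U$ is simple, and $K$ is an adapted $\A$-valued step function.
\end{Defn}

The averaging argument applies also to $K$. So the data of any $L^p$-It\^o process are limits of simple data, and the corresponding processes converge in $L^1$ for each $t$. By \eqref{fock}, a simple process is bounded in norm uniformly in $t$. It is continuous in $L^2$, and therefore in every $L^q$, $q<\infty$.

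\subsection{Divided differences}
Let $\mc{F}$ be the class of real $C^1$ functions whose derivative is bounded and Lipschitz. For $f \in \mc{F}$, denote by $f''$ any Borel version of the second derivative which is everywhere bounded by the Lipschitz constant of $f'$. If $f \in C^2$ we take the continuous version. Let $f^{[1]}$ and $f^{[2]}$ be the divided differences, with $f^{[1]}(x,x) = f'(x)$ and $f^{[2]}(x,x,x) = \frac12 f''(x)$. They are bounded by $\norm{f'}_\infty$ and $\frac12 \norm{f''}_\infty$. The first is continuous, and so is the second if $f \in C^2$.

Let $M$ be a self-adjoint operator affiliated with $\A$, and let $H$ be any self-adjoint operator on $\mc{H}$. Denote by $E_x$ and $F_x$ the spectral projections of $M$ and $H$ for the point $x$. Let $L_M$ and $R_H$ be the left and right multiplications on $\Sch_2$. For $K \in \A$ and $U \in \Sch_2$, put
\[
\partial f(M) \sharp K = f^{[1]}(M_\ell, M_r) K, \qquad D_f(M,H;U) = f^{[1]}(L_M,R_H) U .
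\]
For a bounded Borel function $\psi$ on $\mf{R}^3$ and $U = a \otimes b$, $V = c \otimes d$, put
\[
\Gamma_\psi(M,H;U,V) = (\mathrm{id} \otimes \omega_b) \bigl[ \psi(M_\ell \otimes 1, 1 \otimes H, M_r \otimes 1) (a c^\ast \otimes d^\ast) \bigr] \in L^2 ,
\]
and extend sesquilinearly to $\A \otimes \A$. Equivalently, $\Gamma_\psi$ is determined by
\begin{equation}
\label{prodsym}
\Gamma_\psi(M,H;U,V) = \alpha(M) \, \m(U \beta(H) V^\ast) \, \gamma(M) \quad \text{for } \psi = \alpha(x) \beta(y) \gamma(z)
\end{equation}
and by continuity under bounded pointwise limits of $\psi$. Write $\Gamma_f$ for $\Gamma_{f^{[2]}}$. We will need the following result.

\begin{Thm*}[{\cite{PS11}, \cite[Theorem 5.3 and Remark 5.4]{PSS13}}]
Let $\{Q_x\}$ be a finite family of mutually orthogonal projections with sum $1$ in a semifinite von Neumann algebra, indexed by distinct real numbers. For $f \in \mc{F} \cap C^2$ and $1<q<\infty$,
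\begin{align*}
\Bigl\Vert \sum f^{[1]}(x,y) \, Q_x A Q_y \Bigr\Vert_q &\le c_q \norm{f'}_\infty \norm{A}_q, \\
\Bigl\Vert \sum f^{[2]}(x,y,z) \, Q_x A Q_y B Q_z \Bigr\Vert_q &\le c_q \norm{f''}_\infty \norm{A}_{2q} \norm{B}_{2q},
\end{align*}
where $c_q$ depends only on $q$.
\end{Thm*}

\begin{Prop}
\label{prop:moi}
Let $1<p<\infty$ and $f \in \mc{F}$.
\begin{enumerate}
\item The three maps extend by continuity to $K \in L^p$ and $U,V \in \mc{R}_{2p}$, and
\begin{align*}
\norm{\partial f(M) \sharp K}_p &\le C_p \norm{f'}_\infty \norm{K}_p, \\
\norm{D_f(M,H;U)}_{(2p)} &\le C_p \norm{f'}_\infty \norm{U}_{(2p)}, \\
\norm{\Gamma_f(M,H;U,V)}_p &\le C_p \norm{f''}_\infty \norm{U}_{(2p)} \norm{V}_{(2p)} .
\end{align*}
\item If $f \in C^2$, they are jointly sequentially continuous in $M,H,K,U,V$. Here $M$ converges in measure, and $H$ in the strong resolvent sense.
\item Let $f_n$ be mollifications of $f$, and let $Z$ be a Borel null set outside which $f_n'' \to f''$. Then $\partial f_n(M) \sharp K \to \partial f(M) \sharp K$ and $D_{f_n} \to D_f$. If $E_x U F_x = 0$ for all $x \in Z$, then also $\Gamma_{f_n}(M,H;U,U) \to \Gamma_f(M,H;U,U)$.
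\item $\phi[\partial f(M) \sharp K] = \phi[f'(M) K]$. If $f'' \ge 0$, then
\[
\phi[\Gamma_f(M,H;U,U)] \ge \frac12 \sum_x f''(x) \norm{E_x U F_x}_2^2 .
\]
\end{enumerate}
\end{Prop}
\begin{proof}
Take first $K \in \A$ and $U,V \in \A \otimes \A$. Each expression is then obtained by applying a bounded function of commuting self-adjoint operators to a fixed vector. So it converges in $L^2$, respectively $\Sch_2$, in two situations:
\begin{itemize}
\item[(a)] the symbols converge boundedly and pointwise;
\item[(b)] the symbol is bounded and continuous, and the operators converge in the strong resolvent sense.
\end{itemize}
If the sequence is also bounded in every $L^q$, respectively $\mc{R}_q$, then by H\"older's inequality it converges in all of these norms.

Let $f \in C^2$, and suppose that $M$ and $H$ have finite spectra. The first estimate is the quoted theorem in $\A$. For the other two, use the projections $Q_x = E_x \otimes e + 1 \otimes F_x$ in $\mc{N}$. By \eqref{hat},
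\[
Q_x \widehat U Q_y = \widehat{E_x U F_y}, \qquad Q_x \widehat U Q_y \widehat V^\ast Q_z = E_x \, \m(U F_y V^\ast) E_z \otimes e ,
\]
so both follow from the quoted theorem in $\mc{N}$. General $M$ and $H$ are limits of step functions of themselves, so (b) gives (1) for $f \in C^2$. Part (2) follows from (b), the uniform bounds and density.

For a bounded Borel function $h$, let $\chi_h(x,y,z) = h(x) \chf_{\{x=y=z\}}$. Put $U^\circ = \sum_x E_x U F_x$, the sum being over the countably many eigenvalues of $M$. Then $\widehat{U^\circ} = \sum_x Q_x \widehat U Q_x$, and so $\norm{U^\circ}_{(q)} \le \norm{U}_{(q)}$. By Fubini's theorem, the joint spectral projection of $M_\ell \otimes 1$ and $1 \otimes H$ for the diagonal is $\sum_x E_x \otimes F_x$. Therefore
\begin{equation}
\label{diag}
\Gamma_{\chi_h}(M,H;U,V) = \m\bigl(h(M) U^\circ (V^\circ)^\ast\bigr),
\end{equation}
and the $L^p$ norm of this element is at most $\sup \abs{h} \norm{U}_{(2p)} \norm{V}_{(2p)}$.

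Now let $f \in \mc{F}$ and $h_n = \frac12 (f'' - f_n'') \chf_Z$. Then $f_n^{[1]} \to f^{[1]}$ and $f_n^{[2]} + \chi_{h_n} \to f^{[2]}$ boundedly and everywhere. By (a) and \eqref{diag}, part (1) holds for $f$. By density and the uniform bounds, the corresponding maps converge on all $K \in L^p$ and $U,V \in \mc{R}_{2p}$. Under the hypothesis of (3), $h_n(M) U^\circ = 0$, so the term \eqref{diag} vanishes. This proves (3).

Finally, let $\rho$ be the joint spectral measure of $(L_M,R_H)$ at the vector $U$. For product symbols, \eqref{prodsym} gives
\[
\phi[\Gamma_\psi(M,H;U,U)] = \int \psi(x,y,x) \, d\rho(x,y) .
\]
By (a) this holds for all $\psi$ when $U \in \A \otimes \A$, and by (1) it holds for $\psi = f^{[2]}$ and all $U \in \mc{R}_{2p}$. If $f'' \ge 0$ then $f^{[2]} \ge 0$, while $\rho(\{(x,x)\}) = \norm{E_x U F_x}_2^2$. This gives the inequality in (4). The identity in (4) follows from the case of product symbols in the same way.
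\end{proof}

\section{It\^o formulas}
\label{sec:ito}

We begin with an infinitesimal product rule. Let $I = [s,s+\delta)$, $\delta \le 1$. Consider triples $(c,U,K)$, where $c,K \in \A_s$, and $U = \sum_i h_i \, a_i \otimes b_i$ is a finite sum with $h_i \in \mc{D}$ and $a_i,b_i \in \A_s$. Put
\[
\Phi(c,U,K) = c + \sum_i a_i Y(I,h_i) b_i + \delta K .
\]
Call $\rho \in \A_{s+\delta}$ \emph{negligible} if $\norm{\rho}_2 \le C \delta$ and $\norm{\mf{E}_s \rho}_1 \le C \delta^{3/2}$. The constant may depend on the functions $h_i$ and on bounds for the norms of the coefficients, but not on $s$ or $\delta$.

\begin{Prop}[Product rule]
\label{prop:prod}
Up to a negligible term,
\begin{multline*}
\Phi(c,U,K) \, \Phi(c',U',K') \\
= \Phi\Bigl(cc', \; cU' + Uc' + \xi UU', \; cK' + Kc' + \int \m(UU') \, d\sigma \Bigr).
\end{multline*}
The product of a negligible element and $\Phi(c',U',K')$ is negligible.
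\end{Prop}
\begin{proof}
Write $Y(h)$ for $Y(I,h)$. It has norm $O(1)$ and $L^2$ norm $O(\delta^{1/2})$. The last claim follows from this by the Cauchy--Schwarz inequality. Products of $\delta K$ or $\delta K'$ with a term other than $c$ or $c'$ are $O(\delta^{3/2})$ in $L^2$. It remains to show that for $d \in \A_s$,
\[
\rho = Y(h) \, d \, Y(g) - \phi[d] \Bigl( Y(\xi hg) + \delta \int hg \, d\sigma \Bigr)
\]
is negligible. By freeness, $\mf{E}_s \rho = 0$. If $\phi[d] = 0$, freeness also gives $\norm{\rho}_2 = \norm{Y(h)}_2 \norm{d}_2 \norm{Y(g)}_2 = O(\delta)$. If $d = 1$, then by \eqref{cum} and the moment-cumulant formula, $\phi[\rho^\ast \rho]$ is a polynomial in $\delta$ without constant term. Its linear coefficient is $(1-1-1+1) \int \xi^2 h^2 g^2 \, d\sigma = 0$.
\end{proof}

For a process \eqref{M}, let
\[
H(s,\theta) = M(s) + \xi(\theta) U(s,\theta).
\]
This is a self-adjoint operator on $\mc{H}$ with the same domain as $M(s)$. Abbreviate
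\[
D_f = D_f(M,H;U), \qquad \Gamma_f = \Gamma_f(M,H;U,U),
\]
which are functions of $(s,\theta)$.

\begin{Thm}
\label{thm:Ito}
Let $1<p<\infty$, let $M$ be an $L^p$-It\^o process, and let $f \in \mc{F}$. Then $f(M)$ is an $L^p$-It\^o process, and
\begin{equation}
\label{ito}
f(M(t)) = f(M(0)) + \int_0^t D_f \sharp dY + \int_0^t \Bigl( \partial f(M) \sharp K + \int_\Theta \Gamma_f \, d\sigma \Bigr) ds .
\end{equation}
Up to a null set of $(s,\theta)$, $\Gamma_f$ does not depend on the version of $f''$.
\end{Thm}
\begin{proof}
In each of the limits below, the new integrands converge almost everywhere, and also in $\mc{B}_{2p}$ and $L^1([0,T];L^p)$. So their measurability, adaptedness and self-adjointness are inherited from the first step.

\emph{Step 1: $M$ is simple and $f(x) = x^n$.} In this case
\begin{equation}
\label{poly}
D_{x^n} = \sum_{i+j=n-1} M^i U H^j, \qquad \Gamma_{x^n} = \sum_{i+j+k=n-2} \m(M^i U H^j U M^k) .
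\end{equation}
Both are self-adjoint, since $\xi D_{x^n} = H^n - M^n$, while $H = M$ where $\xi = 0$. Put $K_n = \partial x^n(M) \sharp K + \int \Gamma_{x^n} d\sigma$. Then
\[
D_{x^{n+1}} = M^n U + D_{x^n} M + \xi D_{x^n} U, \qquad K_{n+1} = M^n K + K_n M + \int \m(D_{x^n} U) \, d\sigma .
\]
Take a partition of $[0,t)$ of mesh $\delta$, such that $U$ and $K$ are constant in time on its intervals $[t_j,t_{j+1})$. Then $M(t_{j+1}) = \Phi(M,U,K)$, with the triple evaluated at $t_j$. By Proposition~\ref{prop:prod} and induction on $n$,
\[
M(t_{j+1})^n = \Phi(M^n, D_{x^n}, K_n) + \rho_j ,
\]
with $\rho_j$ negligible uniformly in $j$. The elements $\rho_j - \mf{E}_{t_j} \rho_j$ are orthogonal, so their sum is $O(\delta^{1/2})$ in $L^2$. The sum of the $\mf{E}_{t_j} \rho_j$ is $O(\delta^{1/2})$ in $L^1$. What remains after summing over $j$ are Riemann sums for the integrals in \eqref{ito}. They converge by Proposition~\ref{prop:iso}, since $M$ is bounded and continuous in every $L^q$.

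\emph{Step 2: $M$ is simple and $f \in \mc{F} \cap C^2$.} The spectra of all $M(s)$ and $H(s,\theta)$ lie in one compact interval, and only the restriction of $f$ to it matters. Choose polynomials converging to $f$ in $C^2$ on this interval. The differences extend to elements of $\mc{F} \cap C^2$ whose first two derivatives tend to zero uniformly. Now apply Proposition~\ref{prop:moi}(1).

\emph{Step 3: $M$ is general and $f \in \mc{F} \cap C^2$.} Choose simple data converging to $(M(0),K,U)$. Passing to a subsequence, we may assume that $K_n \to K$ and $U_n \to U$ almost everywhere, with majorants in $L^1(ds)$ and $L^2(ds\,d\sigma)$. For each $s$, $M_n(s) \to M(s)$ in measure. Hence $H_n \to H$ in the strong resolvent sense for almost all $(s,\theta)$. By Proposition~\ref{prop:moi}(1,2) and dominated convergence, the integrands in \eqref{ito} converge. So the integrals converge in $L^1$, while $f(M_n(t)) \to f(M(t))$ in measure.

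\emph{Step 4: null sets are not visited.} Let $Z \subset \mf{R}$ be a Lebesgue null set, and let
\[
w(s,\theta) = \sum_{x \in Z} \norm{E_x U F_x}_2^2 ,
\]
where $E_x,F_x$ belong to $M(s)$ and $H(s,\theta)$. We claim that $w = 0$ almost everywhere. The argument imitates the classical occupation time formula. Let $G \supset Z$ be open of measure at most $\eps$. Choose $g_k \in C^2$ with $g_k(0) = g_k'(0) = 0$ and $0 \le g_k'' \uparrow \chf_G$. Then $\abs{g_k'} \le \eps$ and $\abs{g_k(x)} \le \eps \abs{x}$. Take the trace in \eqref{ito} for $g_k$. By Proposition~\ref{prop:moi}(4),
\[
\iint \phi[\Gamma_{g_k}] \, d\sigma \, ds \le C \eps, \qquad C = \norm{M(T)}_1 + \norm{M(0)}_1 + \int_0^T \norm{K}_1 ds ,
\]
and $w \le w_\eps := 2 \liminf_k \phi[\Gamma_{g_k}]$. By Fatou's lemma, $\iint w_\eps \le 2C\eps$. Hence $\liminf_n w_{1/n} = 0$ almost everywhere, and the claim follows.

\emph{Step 5: $f \in \mc{F}$.} Apply Step 3 to the mollifications $f_n$, which converge to $f$ uniformly. By Step 4 and Proposition~\ref{prop:moi}(3), the integrands converge almost everywhere, and by Proposition~\ref{prop:moi}(1) they are dominated. This proves \eqref{ito}. The last claim holds because $f_n$ does not depend on the version of $f''$.
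\end{proof}

By the Birman--Solomyak formula \cite{BiS03}, $D_f = \xi^{-1}(f(H) - f(M))$ wherever $\xi \ne 0$. Suppose now that $\Theta \subset \mf{R}$, $\xi(x) = x$, and $\sigma$ is finite. Then $X(t) = r_1 t + \int_0^t P \sharp dY$ is a free L\'evy process with the $R$-transform $r_1 + \int \frac{z}{1-xz} d\sigma(x)$. Every free convolution semigroup of finite variance is of this form, and by Lemma~\ref{lem:X} so is every process considered in \cite{Ans02}. For $V$ depending on time only, put $\int V \sharp dX = \int V \sharp dY + r_1 \int \m(V) \, ds$.

\begin{Cor}[Functional It\^o formula]
Let $V \in \mc{B}_{2p}$ depend on time only. If $r_1 \neq 0$, assume also that $V(s) \in \Sch_1$ and $\m(V) \in L^1([0,T];L^p)$. For $M(t) = \int_0^t V \sharp dX$ and $f \in \mc{F}$,
\begin{multline*}
f(M(t)) = f(0) + \int_0^t \frac{f(M + xV) - f(M)}{x} \sharp dY(s,x) \\
+ \int_0^t \Bigl( r_1 \, \partial f(M) \sharp \m(V) + \int \Gamma_f(M,M+xV;V,V) \, d\sigma(x) \Bigr) ds ,
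\end{multline*}
where the quotient at $x = 0$ is $D_f(M,M;V)$.
\end{Cor}

\begin{Remark}
The process $M = \sum_j \int U_j \sharp d\Delta_j$ of \cite{Ans02}, with simple self-adjoint $U_j$, corresponds to $U = \sum_j x^{j-1} U_j$ and $K = \sum_j r_j \m(U_j)$. For a polynomial $f$, expand
\[
f\Bigl(M + \sum_j x^j U_j\Bigr) - f(M) = \sum_j x^j V_j .
\]
By \eqref{poly}, $D_f = \sum_j x^{j-1} V_j$, and the drift in \eqref{ito} is $\sum_j r_j \m(V_j)$. So \eqref{ito} becomes $df(M) = \sum_j V_j \sharp d\Delta_j$. Written out as a sum of operator products, $V_j$ is the integrand in the main theorem of \cite{Ans02}.
\end{Remark}

\begin{Remark}
\label{rem:opt}
The bound on $f''$ is necessary in the following sense. Fix $h \in \mc{D}$ with $\norm{h}_2 = 1$. For $f \in \mc{F}$, the theorem gives
\[
\abs{\phi[f(x + \eps Y([0,T),h))] - f(x)} \le C \eps^2 T \qquad (x,\eps \in \mf{R}).
\]
Conversely, suppose that a continuous function $f$ satisfies this inequality. Then so do its mollifications $f_n$. Letting $\eps \to 0$ in Taylor's formula gives $\abs{f_n''} \le 2C$. Hence $f$ has a Lipschitz derivative.
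\end{Remark}

\section{Extension to $L^\infty$}
\label{sec:linf}

Let $\norm{U}_\infty$ be the norm in the von Neumann algebra $\A \,\bar\otimes\, \A^{op}$, which we regard as a subspace of $\Sch_2$. The map $U \mapsto U^\ast$ is a conjugate-linear automorphism of this algebra, so it is isometric. For $a,b \in \A$, $aUb$ is the product of $a \otimes b$ and $U$ in this algebra. Therefore
\begin{equation}
\label{aUb}
\norm{aUb}_2 \le \norm{a}_2 \norm{U}_\infty \norm{b}_2 .
\end{equation}
Taking $b = 1$, we get $\norm{\m(UU^\ast)} \le \norm{U}_\infty^2$. By H\"older's inequality, all the norms $\norm{\cdot}_{(q)}$ then define the same topology on the unit ball of $\A \,\bar\otimes\, \A^{op}$. Together with the Kaplansky density theorem, this shows that if $U \in \mc{B}_2$ and $\norm{U}_\infty \le u$ with $u \in L^2(ds\,d\sigma)$, then $U \in \mc{B}_q$ for all $q$.

Call a function $u \ge 0$ on $[0,T] \times \Theta$ \emph{admissible} if $u \in L^2$ and $\xi u \in L^\infty$. Let $\nu_u$ be the centered distribution with free cumulants
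\[
\kappa_k(u) = \iint \abs{\xi}^{k-2} u^k \, d\sigma \, ds, \qquad k \ge 2,
\]
and let $\norm{\nu_u}$ be the radius of its support. It is the distribution of $\ell(u) + \ell(u)^\ast + \Lambda(\abs{\xi} u)$, so $\norm{\nu_u} \le 2 \norm{u}_2 + \norm{\xi u}_\infty$.

\begin{Thm}
\label{thm:li}
Let $u$ be admissible, and let $U \in \mc{B}_2$ satisfy $\norm{U}_\infty \le u$ almost everywhere. Then
\[
\norm{\int_0^T U \sharp dY} \le \norm{\nu_u} \le 2 \norm{u}_2 + \norm{\xi u}_\infty .
\]
For every $u$, the first inequality is an equality for some $U$.
\end{Thm}

We treat the extremal case first. Put $\sgn 0 = 1$.

\begin{Prop}
\label{prop:scalar}
For admissible $u$, the integral of $\sgn(\xi) \, u P$ has distribution $\nu_u$.
\end{Prop}
\begin{proof}
If $uP$ is simple, this follows from \eqref{cum}, since the cumulants of free summands add. In general, the proof of Proposition~\ref{prop:iso} gives simple $u_n \ge 0$ with $u_n \to u$ in $L^2$ and $\abs{\xi} u_n \le \norm{\xi u}_\infty$. Then $\kappa_k(u_n) \to \kappa_k(u)$. The integrals are uniformly bounded and converge in $L^2$, so their moments converge.
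\end{proof}

\begin{Lemma}
\label{lem:moments}
If $U$ is simple and $u = \norm{U}_\infty$, then $\Vert \int_0^T U \sharp dY \Vert \le \norm{\nu_u}$.
\end{Lemma}
\begin{proof}
Let $M(t) = \int_0^t U \sharp dY$ and $N(t) = \int_0^t \sgn(\xi) u P \sharp dY$. Choose a constant $c$ such that $B(t) = c + M(t) \ge 0$ for all $t$, and put $m_n(t) = \phi[B(t)^n]$. By \eqref{ito} and \eqref{poly},
\[
m_n(t) = c^n + \int_0^t \! \int_\Theta \sum_{k=2}^n \xi^{k-2} \sum_{i_0 + \cdots + i_k = n-k} \Tr(B^{i_0} U B^{i_1} \cdots U B^{i_k}) \, d\sigma \, ds .
\]
Put $l_1 = l_{k+1} = i_0 + i_k$, and $l_j = i_{j-1}$ for $2 \le j \le k$. By cyclicity, the trace equals that of the product of the $k \ge 2$ Hilbert--Schmidt operators $B^{l_j/2} U B^{l_{j+1}/2}$. By \eqref{aUb}, its modulus is at most $u^k m_{l_1} \cdots m_{l_k}$. Thus
\[
m_n(t) \le c^n + \int_0^t \! \int_\Theta \sum_{k=2}^n \abs{\xi}^{k-2} u^k \sum_{i_0 + \cdots + i_k = n-k} m_{i_0 + i_k} m_{i_1} \cdots m_{i_{k-1}} \, d\sigma \, ds .
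\]
The moments of $c + N(t)$ satisfy the same relation with equality, because $PaP = \phi[a] P$. Only moments of order at most $n-2$ occur on the right, and all the $m_j$ are non-negative. By induction, $m_n(t) \le \phi[(c + N(t))^n]$ for all $n$ and $t$. Hence $\norm{c + M(T)} \le c + \norm{N(T)}$. By Proposition~\ref{prop:scalar}, this gives $M(T) \le \norm{\nu_u}$. The same argument applies to $-U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:li}]
Moments are polynomials in the cumulants with non-negative coefficients. So $\norm{\nu_v} \le \norm{\nu_u}$ whenever $\kappa_k(v) \le \kappa_k(u)$ for all $k$. The operator norm is lower semicontinuous on $L^2$. By Lemma~\ref{lem:moments}, it therefore suffices to approximate $U$ in $\mc{B}_2$ by simple $U_n$ with $\kappa_k(\norm{U_n}_\infty) \le \kappa_k(u)$.

We have $\norm{\mathsf{A}_n U}_\infty \le \mathsf{A}_n u$, and $\kappa_k(\mathsf{A}_n u) \le \kappa_k(u)$ by Jensen's inequality. So we may assume that on each of finitely many intervals $[t_j,t_{j+1})$, $U = u(\theta) W(\theta)$, where $W(\theta) = W(\theta)^\ast$ lies in the unit ball of $\A_{t_j} \bar\otimes \A_{t_j}^{op}$. By the Kaplansky density theorem, $W$ is a pointwise limit in $\Sch_2$ of measurable functions $W_n$ which take finitely many values, all of them self-adjoint algebraic tensors in that ball. Choose $u_n \in \mc{D}$ with $0 \le u_n \uparrow u$, and put $U_n = u_n W_n$. This proves the inequality. The case of equality is Proposition~\ref{prop:scalar}.
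\end{proof}

\begin{Ex}
Let $X$ be as in Lemma~\ref{lem:X}, with $r_1 = 0$ and with cumulants of arbitrary signs. For a self-adjoint adapted $V$,
\[
\norm{\int V \sharp dX} \le 2 \Bigl( r_2 \int \norm{V(s)}_\infty^2 ds \Bigr)^{1/2} + \max_{x \in \Theta} \abs{x} \cdot \sup_s \norm{V(s)}_\infty .
\]
For a general $V$, taking real and imaginary parts gives twice this bound. In \cite{Ans02}, norm estimates are given only for non-negative cumulants.
\end{Ex}

\subsection{It\^o formula for bounded integrals}

\begin{Cor}
In \eqref{M}, let $M(0) \in \A_0$ and $\int_0^T \norm{K(s)} ds < \infty$, and let $U$ be as in Theorem~\ref{thm:li}. Then \eqref{ito} holds, for all $1<p<\infty$, for every real function $f$ with a locally Lipschitz derivative, and in particular for every real $f \in C^2(\mf{R})$. If $\xi = 0$, both integrals in \eqref{ito} belong to $\A$.
\end{Cor}
\begin{proof}
By Theorem~\ref{thm:li}, $M(s)$ is bounded uniformly in $s$. The norm of $\xi U$ as an operator on $\mc{H}$ is at most $\abs{\xi} \norm{U}_2 \le \norm{\xi u}_\infty$. So all the spectra lie in one compact interval, on which $f$ agrees with an element of $\mc{F}$. If $\xi = 0$, then $D_f$ is the product of $f^{[1]}(M \otimes 1, 1 \otimes M)$ and $U$ in $\A \,\bar\otimes\, \A^{op}$. Its norm is at most $\norm{f'}_\infty u$, so the stochastic integral is bounded by Theorem~\ref{thm:li}. The other integral is then bounded by \eqref{ito}.
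\end{proof}

For $\xi = 0$, this extends the formula of \cite{Nik22} from $NC^2(\mf{R})$ to all $C^2$ functions. We do not claim that $\Gamma_f$ itself is a bounded operator.

\section{Extension to processes without moments}
\label{sec:heavy}

On $\{\xi \ne 0\}$, let $d\Pi = \xi^{-2} d\sigma$ be the L\'evy measure. Fix a set $\Theta_1 \subset \{\xi \ne 0\}$ with $\Pi(\Theta_1) < \infty$, the set of large jumps. Let $W$ be an $\Sch_1$-valued function on $[0,T] \times \Theta_1$, such that $W/\xi \in \mc{B}_2$ and $\m(W)$ is integrable in $L^1$ against $ds\,d\Pi$. Its uncompensated integral is
\[
\int_0^t W \sharp dN = \int_0^t \xi^{-1} W \sharp dY + \int_0^t \! \int_{\Theta_1} \m(W) \, d\Pi \, ds .
\]
Suppose that $\xi$ and $1/\xi$ are bounded on $S \subset \Theta_1$. By \eqref{cum}, all the free cumulants of $N(I \times S) = Y(I, \chf_S/\xi) + \abs{I} \Pi(S)$ equal $\abs{I} \Pi(S)$. So it has a free Poisson distribution, and
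\begin{equation}
\label{rank}
\rk N(I \times S) \le \abs{I} \Pi(S) .
\end{equation}

Fix $1<p<\infty$ and an integer $r$. On $[0,T] \times \Theta_1$, let
\[
J = \sum_{i=1}^r \lambda_i \, a_i \otimes a_i^\ast ,
\]
where the $\lambda_i$ are real measurable functions, and the $a_i$ are measurable with $a_i(s,\theta) \in L^{2p}(\A_s)$. No integrability is assumed. Let $\Omega_n$ be the set on which all $\abs{\lambda_i}$ and $\norm{a_i}_{2p}$ are at most $n$, and let $J_n = \chf_{\Omega_n} J$. We have $\norm{a \otimes a^\ast}_{(2p)} = \norm{a}_2 \norm{a}_{2p}$ and $\norm{\m(a \otimes a^\ast)}_p = \norm{a}_{2p}^2$. Therefore $\int_0^t J_n \sharp dN$ is an $L^p$-It\^o process.

\begin{Lemma}
For each $t$, $\int_0^t J_n \sharp dN$ converges in measure. We denote the limit by $\int_0^t J \sharp dN$.
\end{Lemma}
\begin{proof}
It suffices to show that for a measurable $\Omega \subset \Omega_n$,
\[
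\rk \int_0^T \chf_\Omega J \sharp dN \le r \, (ds \otimes \Pi)(\Omega),
\]
since then the sequence is Cauchy for the rank. Suppose that $\Omega$ is a finite disjoint union of rectangles $I \times S$ as in \eqref{rank}, on each of which $\lambda_i$ and $a_i \in \A_{\inf I}$ are constant. Each rectangle contributes $\sum_i \lambda_i a_i N(I \times S) a_i^\ast$, so the estimate follows from \eqref{rank}. In general, as in Proposition~\ref{prop:iso}, the functions $\chf_\Omega$, $\chf_{\Omega_n} \lambda_i$ and $\chf_{\Omega_n} a_i$ are limits in $(ds \otimes \Pi)$-measure of data of this form, with the same bound $n$. The integrals then converge in $L^1$, and the rank is lower semicontinuous.
\end{proof}

\begin{Thm}
\label{thm:heavy}
Let
\[
M(t) = M(0) + \int_0^t K \, ds + \int_0^t U \sharp dY + \int_0^t J \sharp dN ,
\]
where $M(0),K,U$ are as in \eqref{M} and $U$ vanishes on $\Theta_1$. Let $f(x) = g(\frac{x-i}{x+i})$, where $g$ is a real $C^2$ function on the unit circle. Then
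\begin{multline*}
f(M(t)) = f(M(0)) + \int_0^t D_f \sharp dY + \int_0^t \Bigl( \partial f(M) \sharp K + \int_\Theta \Gamma_f \, d\sigma \Bigr) ds \\
+ \int_0^t \bigl( f(M+J) - f(M) \bigr) \sharp dN .
\end{multline*}
\end{Thm}
\begin{proof}
Note that $f \in \mc{F} \cap C^2$, with $\norm{f'}_\infty + \norm{f''}_\infty \le C \norm{g}_{C^2}$. Fix a self-adjoint affiliated $M$ and one value of $J$, and put $W_f(M,J) = f(M+J) - f(M)$. The Cayley transforms $v$ of $M$ and $v'$ of $M+J$ satisfy
\[
v' - v = 2i \, (M+J+i)^{-1} J (M+i)^{-1} .
\]
This operator has rank at most $r$ and norm at most $2$. By telescoping, $\Vert v'^k - v^k \Vert_{\Sch_1} \le 2r \abs{k}$ for $k \in \mf{Z}$. Hence
\begin{equation}
\label{S1}
\norm{W_f(M,J)}_{\Sch_1} \le 2r \sum_k \abs{k} \abs{\hat g(k)} \le C r \norm{g}_{C^2} ,
\end{equation}
independently of the size of $J$. If $M_n \to M$ in measure, all the resolvents and their adjoints converge strongly. So each $v'^k - v^k$ converges in $\Sch_1$, and $W_f(M_n,J) \to W_f(M,J)$ in $\Sch_1$.

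Next we claim that
\begin{equation}
\label{jump}
\begin{aligned}
W_f(M,J) &= D_f(M,M+J;J), \\
\m(W_f(M,J)) &= \partial f(M) \sharp \m(J) + \Gamma_f(M,M+J;J,J) .
\end{aligned}
\end{equation}
Extend all the terms linearly to complex $f$. For $f(x) = (z-x)^{-1}$, $z \notin \mf{R}$, we have $f^{[1]} = f \otimes f$ and $f^{[2]} = f \otimes f \otimes f$. With $R = f(M)$ and $R' = f(M+J)$, the claim then follows from \eqref{prodsym} and the identities
\[
R' - R = RJR' = RJR + RJR'JR .
\]
By \eqref{S1} and Proposition~\ref{prop:moi}(1), both sides of \eqref{jump} are continuous in $g \in C^2$. The closed span in this norm of the constants and the resolvents contains the $z$-derivatives of the resolvents. So it contains all trigonometric polynomials, and hence all $g$. This proves the claim.

Let $M_n$ be the process defined with $J_n$ in place of $J$. It is an $L^p$-It\^o process with biprocess $U + J_n/\xi$ and drift $K + \int \m(J_n) \, d\Pi$. By \eqref{jump}, Theorem~\ref{thm:Ito} for $M_n$ is exactly the asserted formula for $M_n$ and $J_n$. Let $n \to \infty$. For each $s$, $M_n(s) \to M(s)$ in measure, and for each $(s,\theta)$, $J_n = J$ for large $n$. The first two integrals converge by Proposition~\ref{prop:moi}(1,2) and dominated convergence. In the last one, the integrand converges pointwise in $\Sch_1$ and is bounded by \eqref{S1}. Since $\Pi(\Theta_1) < \infty$, both parts of that integral converge in $L^1$.
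\end{proof}

\subsection{Resolvent}
Let $(a,\eta,\Pi)$ be an arbitrary free generating triplet. Take $\Theta = \mf{R}$, $\xi(x) = x$, $\sigma = a \delta_0 + x^2 \Pi(dx)$ and $\Theta_1 = \{\abs{x} > 1\}$. Then
\[
X(t) = \eta t + Y([0,t), \chf_{[-1,1]}) + \int_0^t xP \sharp dN
\]
is a free L\'evy process with the $R$-transform
\[
\mathrm{R}(z) = \eta + \int_{\abs{x} \le 1} \frac{z}{1-xz} \, d\sigma(x) + \int_{\abs{x} > 1} \frac{x}{1-xz} \, d\Pi(x) .
\]
This is the free L\'evy--It\^o decomposition of \cite{BNT05}, and every free L\'evy process has the distribution of one of these. Theorem~\ref{thm:heavy} applies to $X$, and to $\int V \sharp dX$ for every $V = \sum_{i=1}^r \pm a_i \otimes a_i^\ast$ with the $a_i(s)$ adapted and bounded in $L^{2p}$.

In particular, let $z \notin \mf{R}$, $\mc{G}(t) = (z - X(t))^{-1}$ and $G(t) = \phi[\mc{G}(t)]$. For a rank one perturbation,
\[
(z - X - xP)^{-1} - \mc{G} = \frac{x}{1 - xG} \, \mc{G} \otimes \mc{G} .
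\]
So, with no moment assumptions on $X$,
\[
\mc{G}(t) = \frac1z + \int_0^t \frac{\mc{G}(s) \otimes \mc{G}(s)}{1 - x G(s)} \sharp dY(s,x) + \int_0^t \mathrm{R}(G(s)) \, \mc{G}(s)^2 \, ds .
\]
For bounded $X$ and large $z$, expanding the fraction in powers of $x$ gives the resolvent formula of \cite{Ans02}. Taking the trace gives Voiculescu's equation $\partial_t G + \mathrm{R}(G) \, \partial_z G = 0$.

\end{document}
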